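\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremp}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problem}{Problem}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\conv}{conv}

\title{A short proof of the quantitative $(p,q)$ theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Rolnick and Sober\'on proved a $(p,q)$ theorem in which convex sets are measured by a general monotone function. We prove their theorem, including its sharp case, by elementary counting. Beyond the hypotheses, the only theorem we use is Carath\'eodory's. One double count takes the place of the quantitative Tverberg and colorful Carath\'eodory theorems, and neither linear programming duality nor VC-dimension is needed.
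\end{abstract}

\section{Introduction}

By Helly's theorem, \textit{finitely many convex sets in $\rr^d$ share a point as soon as any $d+1$ or fewer of them do}. If only some of the small subfamilies intersect, one can still hope to pierce all the sets with a few points. Hadwiger and Debrunner conjectured a statement of this type, now known as the $(p,q)$ theorem.

\begin{theoremp}[N. Alon and D. J. Kleitman \cite{AK92}]
Let $p\ge q\ge d+1$, and let $\ff$ be a finite family of non-empty convex sets in $\rr^d$. If any $p$ members of $\ff$ include $q$ with a common point, then $\ff$ can be pierced by a number of points bounded in terms of $p,q,d$.
\end{theoremp}

Quantitative Helly-type theorems, which began with B\'ar\'any, Katchalski and Pach \cite{BKP}, ask for intersections that are large. Rolnick and Sober\'on \cite{RS} proved a $(p,q)$ theorem of this kind for every monotone measure of size that satisfies three conditions. They applied it to the number of points from a discrete set, to the surface area, and to the volume, for which it reads as follows.

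\begin{theoremp}[D. Rolnick and P. Sober\'on \cite{RS}]
Let $0<\varepsilon<1$ and $p\ge q$, with $q$ large enough in terms of $d$ and $\varepsilon$. Let $\ff$ be a finite family of convex sets of volume at least one in $\rr^d$, any $p$ of which include $q$ whose intersection has volume at least one. Then there are convex sets of volume $1-\varepsilon$, bounded in number in terms of $p,q,d,\varepsilon$, such that each member of $\ff$ contains one of them.
\end{theoremp}

For the volume, Jung and Nasz\'odi \cite{JN} and Frankl, Jung and Tomon \cite{FJT} later allowed $q=3d+1$ and $q=d+1$ respectively, with much smaller piercing sets. Dillon \cite{Dillon} studied the related selection theorems.

Our purpose is to give a short proof of the general result of \cite{RS}, which is Theorem \ref{theorem-main} below. We keep the plan of Alon and Kleitman: find a list of large sets such that each member of $\ff$ contains a fixed fraction of the list, and then trade the list for one of bounded length. The second step holds the geometric difficulty. In \cite{RS} it requires a quantitative Tverberg theorem. This is combined with the quantitative colorful Carath\'eodory theorem of De Loera et al.\ to give a selection theorem, which in turn gives weak nets.

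For points in abstract convexity spaces, other routes through the second step are known. Moran and Yehudayoff \cite{MY} use Haussler's packing lemma, and Keller and Smorodinsky \cite{KS} use a colorful form of VC-dimension. The route closest to ours is that of Cho, Holmsen, Jung and Liu \cite{CHJL}, who combine a centerpoint with random $\varepsilon$-nets for halfspaces. Carrying it over to the present setting would take the $\varepsilon$-net theorem and a bound on the VC-dimension of halfspaces acting on polytopes with few vertices.

We instead prove the selection theorem directly, by counting the sets in a tuple whose removal moves the convex hull away from a given point. The count does not depend on how complicated the sets are. It needs only Carath\'eodory's theorem: \textit{each point of the convex hull of $X\subset\rr^d$ lies in the convex hull of at most $d+1$ points of $X$}.

The devices we use have earlier sources. The count is an instance of the sampling argument of Clarkson \cite{Clarkson} and of G\"artner and Welzl \cite{GW}, applied to the nearest-point step from B\'ar\'any's proof of the colorful Carath\'eodory theorem \cite{Barany}. Hayakawa, Lyons and Oberhauser \cite{HLO} use a closely related symmetry argument to show that a deep point is likely to lie in the convex hull of random points. Our central set is the analogue of Rado's centerpoint that already appears in \cite{RS}. The list is built by the reweighting method of Welzl \cite{Welzl} and Clarkson \cite{Clarkson}, a standard substitute for duality; compare the combinatorial proof of the classical theorem in \cite{AK97}. Our last step is a form of the greedy argument of Alon, B\'ar\'any, F\"uredi and Kleitman \cite{ABFK}. What we add is the observation that these elementary steps suffice for the general quantitative theorem.

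Section \ref{section-main} contains the statement and the entire proof. Section \ref{section-remarks} discusses the resulting bound and recovers the intermediate results of \cite{RS}.

\section{The $(p,q)$ theorem for monotone functions}\label{section-main}

Write $\C_d$ for the collection of convex subsets of $\rr^d$, and $[n]=\{1,\dots,n\}$. Fix a function $f:\C_d\to[0,\infty]$ that is \emph{monotone}, so that $f(A)\le f(B)$ whenever $A\subset B$. We call $f(K)$ the \emph{size} of $K$. As in \cite{RS}, a family may have repeated members, which are counted with multiplicity.

The following three conditions are those of \cite{RS}. Each is required for every $0<\delta<1$, and its \emph{sharp} version is the same statement for $\delta=0$.

\begin{definition}\label{definition-helly}
The function $f$ \emph{admits a Helly theorem} if there is a positive integer $H(f,d,\delta)$ with this property. For all $0<\lambda<\infty$ and all finite families $\ff$ of convex sets, if any $H(f,d,\delta)$ or fewer members have an intersection of size at least $\lambda$, then $f(\cap\ff)\ge(1-\delta)\lambda$.
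\end{definition}

\begin{definition}\label{definition-inscribed}
The function $f$ \emph{admits approximation by inscribed polytopes} if there is a positive integer $C(f,d,\delta)$ with this property. For all $0<\lambda<\infty$, each convex set of size at least $\lambda$ contains a polytope of size at least $(1-\delta)\lambda$ with at most $C(f,d,\delta)$ vertices.
\end{definition}

\begin{definition}\label{definition-fractional}
The function $f$ \emph{admits a fractional Helly theorem} if there are a positive integer $F(f,d,\delta)$ and, for each $\alpha>0$, a number $\beta=\beta(\alpha,f,d,\delta)\in(0,1]$ with this property. If $\G$ is a finite family of convex sets, and at least an $\alpha$-fraction of its subfamilies with $F(f,d,\delta)$ members have an intersection of size at least $1$, then some $\beta|\G|$ or more members have an intersection of size at least $1-\delta$.
\end{definition}

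A family has the \emph{$(p,q)$ property} if any $p$ of its members include $q$ whose intersection has size at least $1$.

\begin{theorem}[Quantitative $(p,q)$ theorem \cite{RS}]\label{theorem-main}
Let $f$ be a monotone function satisfying the three conditions above. Let $0<\eta<\varepsilon<1$ and $p\ge q\ge F(f,d,\eta)$. Then there is a constant $c=c(f,p,q,d,\eta,\varepsilon)$ for which the following holds. If $\ff$ is a finite family of convex sets of size at least $1-\varepsilon$ with the $(p,q)$ property, then there are at most $c$ convex sets of size at least $1-\varepsilon$ such that each member of $\ff$ contains one of them.

If the three conditions hold in their sharp versions, the same is true for $\eta=\varepsilon=0$.
\end{theorem}

The statement in \cite{RS} has $\eta=\varepsilon/2$, and is followed by the remark that other ratios work too. It leaves the lower bound on the sizes of the members implicit, and its proof assumes that they are at least $1$. By monotonicity, the weaker bound $1-\varepsilon$ assumed here is necessary for the conclusion.

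For the rest of the paper, in the sharp case as well, we put
\[
\delta=\frac{\varepsilon-\eta}{3},\qquad h=H(f,d,\delta),\qquad k=C(f,d,\delta),\qquad r=2(d+1)hk.
\]
Given polytopes $T_1,\dots,T_n$ and a tuple $s=(s_1,\dots,s_\ell)\in[n]^\ell$, whose entries need not be distinct, we write
\[
T(s)=\conv(T_{s_1}\cup\dots\cup T_{s_\ell}).
\]

All the geometry is in the next statement.

\begin{theorem}[Quantitative selection theorem]\label{theorem-selection}
Let $T_1,\dots,T_n$ be non-empty polytopes of size at least $\lambda$, where $0<\lambda<\infty$. Then some polytope $P$ of size at least $(1-\delta)^2\lambda$ is contained in $T(s)$ for at least half of the tuples $s\in[n]^r$.
\end{theorem}

\begin{proof}
Let $Z$ be the intersection of the sets $\conv(\bigcup_{i\in I}T_i)$ over all $I\subset[n]$ that omit fewer than $n/h$ indices. Any $h$ such index sets share an index $i$, and the corresponding hulls then all contain $T_i$. Hence $f(Z)\ge(1-\delta)\lambda$ by Definition \ref{definition-helly}. By Definition \ref{definition-inscribed}, $Z$ contains a polytope $P$ of size at least $(1-\delta)^2\lambda$ with at most $k$ vertices. Fix a vertex $x$ of $P$, and let $b$ be the number of tuples $s\in[n]^r$ with $x\notin T(s)$. It is enough to show that $b\le n^r/(2k)$.

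Call a position in a tuple $t\in[n]^{r+1}$ \emph{essential} if deleting its entry strictly increases the distance from $x$ to $T(t)$. By Carath\'eodory's theorem, the point of $T(t)$ nearest to $x$ lies in the hull of the polytopes in at most $d+1$ positions, and no other position can be essential. So each $t$ has at most $d+1$ essential positions.

Now take $s\in[n]^r$ with $x\notin T(s)$, and let $y$ be the point of $T(s)$ nearest to $x$. The halfspace
\[
W=\{z\in\rr^d:\langle z-y,\,x-y\rangle\le0\}
\]
misses $x$. Therefore $T_i\not\subset W$ for at least $n/h$ indices $i$, since otherwise we would have $x\in Z\subset W$. For such an $i$, take $z\in T_i\setminus W$. As $\langle z-y,x-y\rangle>0$, moving slightly from $y$ towards $z$ decreases the distance to $x$. Thus, if we insert $i$ into $s$ at any of the $r+1$ possible positions, that position is essential in the new tuple.

The new tuple and the position determine $s$ and $i$. Counting the pairs formed by an $(r+1)$-tuple and one of its essential positions, we get
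\[
b\cdot\frac nh\cdot(r+1)\le(d+1)\,n^{r+1}.
\]
Since $r=2(d+1)hk$, this gives $b\le n^r/(2k)$.
\end{proof}

Next we build the list of polytopes. Put
\[
m=F(f,d,\eta),\qquad \alpha=\binom{pq}{m}^{-1},\qquad \beta=\beta(\alpha,f,d,\eta).
\]

\begin{lemma}\label{lemma-list}
Let $\ff$ be a non-empty finite family of convex sets of size at least $1$ with the $(p,q)$ property. Then, for some $n\ge1$, there are polytopes $T_1,\dots,T_n$ of size at least $(1-\eta)(1-\delta)$ such that each member of $\ff$ contains $T_i$ for at least $\beta n/2$ indices $i$.
\end{lemma}

\begin{proof}
Let $\G$ be any family made of copies of members of $\ff$, with $|\G|\ge pq$. Any $pq$ members of $\G$ include either $q$ copies of one member of $\ff$ or copies of $p$ different members. In both cases some $q$ of them, and hence some $m$ of them, have an intersection of size at least $1$. By averaging, at least an $\alpha$-fraction of the $m$-member subfamilies of $\G$ have such an intersection. Definitions \ref{definition-fractional} and \ref{definition-inscribed} now give a polytope of size at least $(1-\eta)(1-\delta)$ that lies in at least $\beta|\G|$ members of $\G$.

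Start with $pq$ copies of each member of $\ff$. In round $i$, choose such a polytope $T_i$ for the current family $\G$, and duplicate every member of $\G$ that does not contain $T_i$. Each round multiplies $|\G|$ by at most $2-\beta\le2e^{-\beta/2}$. If $K\in\ff$ contains exactly $a$ of $T_1,\dots,T_n$, then it has $pq\,2^{n-a}$ copies after $n$ rounds, so
\[
pq\,2^{n-a}\le pq\,|\ff|\,2^ne^{-\beta n/2}.
\]
Choose $n$ so large that $|\ff|\,e^{-\beta n/2}\le2^{-\beta n/2}$. Then $a\ge\beta n/2$ for every $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-main}]
We may assume that $f(\emptyset)<1-\varepsilon$, as otherwise the empty set alone suffices. By the $(p,q)$ property, at most $p-1$ members of $\ff$ have size less than $1$. We take these among our piercing sets and remove them from $\ff$. If any members remain, let $T_1,\dots,T_n$ be given by Lemma \ref{lemma-list}. These polytopes have size at least $1-\varepsilon$, so they are non-empty.

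For each $K\in\ff$, apply Theorem \ref{theorem-selection} to those $T_i$ that lie in $K$. This gives a polytope $P_K$ of size at least $(1-\eta)(1-\delta)^3\ge1-\eta-3\delta=1-\varepsilon$ for which the set
\[
E_K=\{s\in[n]^r: P_K\subset T(s)\subset K\}
\]
has at least $\frac12(\beta n/2)^r$ elements.

Let $\M\subset\ff$ be a maximal subfamily whose sets $E_L$, $L\in\M$, are pairwise disjoint. As they lie in $[n]^r$, we have $|\M|\le2(2/\beta)^r$. By maximality, for each $K\in\ff$ there are $L\in\M$ and $s\in E_L\cap E_K$, and then
\[
P_L\subset T(s)\subset K.
\]
So the polytopes $P_L$ with $L\in\M$, together with the removed sets, prove the theorem with $c=p-1+2(2/\beta)^r$.
\end{proof}

\section{Remarks}\label{section-remarks}

In the sharp case, Definitions \ref{definition-helly} and \ref{definition-inscribed} were used only for $\lambda=1$. If $f$ is the indicator of being non-empty, then $h=d+1$ and $k=1$, and the fractional Helly theorem of Katchalski and Liu \cite{KL} gives $m=d+1$. This case is the theorem of Alon and Kleitman. For the verification of the three conditions for other functions, which is separate from Theorem \ref{theorem-main}, we refer to \cite{RS}.

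The weak nets and the Tverberg theorem of \cite{RS} follow from Theorem \ref{theorem-selection}, with different constants. First replace the given convex sets by inscribed polytopes $T_1,\dots,T_n$. Applying the argument with the sets $E_K$ to all convex sets that contain at least $\gamma n$ of the $T_i$ gives a weak $\gamma$-net with at most $2\gamma^{-r}$ members. For a Tverberg partition into $u$ parts, suppose that $n>2r^2(u-1)$. Fewer than half of the tuples in $[n]^r$ have an entry in any given set of at most $r(u-1)$ indices. We can therefore choose $u$ tuples, one after another, whose hulls contain $P$ and no two of which share an index. The unused indices may be added to any part.

We chose the exponent $r$ for brevity, and it is easily lowered to $\ell=(d+1)k$. If $P\subset T(s)$, then Carath\'eodory's theorem, applied to each vertex of $P$, shows that some $\ell$ positions of $s$ already suffice. Hence $P\subset T(t)$ for a fraction at least $\frac12\binom r\ell^{-1}\ge\frac12(2eh)^{-\ell}$ of the tuples $t\in[n]^\ell$. Defining $E_K$ with $\ell$-tuples gives
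\[
c\le p-1+2\left(\frac{4eh}{\beta}\right)^{(d+1)k}.
\]
The corresponding exponent in \cite{RS} is $\max\{dk,d+1\}$ for polytopes with $k$ vertices, so little is lost. We do not know whether the growth with $k$ is needed.

\begin{problem}
Can the size of the weak $\gamma$-nets above be reduced to $A\gamma^{-a}$, where $A$ depends on $f,d,\delta$ but $a$ depends only on $d$?
\end{problem}

\begin{thebibliography}{ABFK92}

\bibitem[ABFK92]{ABFK}
N. Alon, I. B\'ar\'any, Z. F\"uredi, and D. J. Kleitman, \emph{Point selections and weak $\varepsilon$-nets for convex hulls}, Combin. Probab. Comput. \textbf{1} (1992), 189--200.

\bibitem[AK92]{AK92}
N. Alon and D. J. Kleitman, \emph{Piercing convex sets and the Hadwiger--Debrunner $(p,q)$-problem}, Adv. Math. \textbf{96} (1992), 103--112.

\bibitem[AK97]{AK97}
N. Alon and D. J. Kleitman, \emph{A purely combinatorial proof of the Hadwiger Debrunner $(p,q)$ conjecture}, Electron. J. Combin. \textbf{4} (1997), no.~2, R1.

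\bibitem[B\'ar82]{Barany}
I. B\'ar\'any, \emph{A generalization of Carath\'eodory's theorem}, Discrete Math. \textbf{40} (1982), 141--152.

\bibitem[BKP82]{BKP}
I. B\'ar\'any, M. Katchalski, and J. Pach, \emph{Quantitative Helly-type theorems}, Proc. Amer. Math. Soc. \textbf{86} (1982), 109--114.

\bibitem[CHJL26]{CHJL}
M. Cho, A. F. Holmsen, A. Jung, and H. Liu, \emph{Strong invariants and Tverberg numbers in convexity spaces}, arXiv:2607.29403 (2026).

\bibitem[Cla95]{Clarkson}
K. L. Clarkson, \emph{Las Vegas algorithms for linear and integer programming when the dimension is small}, J. ACM \textbf{42} (1995), 488--499.

\bibitem[Dil25]{Dillon}
T. Dillon, \emph{Quantitative selection theorems}, arXiv:2508.16965 (2025).

\bibitem[FJT24]{FJT}
N. Frankl, A. Jung, and I. Tomon, \emph{The quantitative fractional Helly theorem}, arXiv:2402.12268 (2024).

\bibitem[GW01]{GW}
B. G\"artner and E. Welzl, \emph{A simple sampling lemma: analysis and applications in geometric optimization}, Discrete Comput. Geom. \textbf{25} (2001), 569--590.

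\bibitem[HLO21]{HLO}
S. Hayakawa, T. Lyons, and H. Oberhauser, \emph{Estimating the probability that a given vector is in the convex hull of a random sample}, arXiv:2101.04250 (2021).

\bibitem[JN20]{JN}
A. Jung and M. Nasz\'odi, \emph{Quantitative fractional Helly and $(p,q)$-theorems}, arXiv:2012.08964 (2020).

\bibitem[KL79]{KL}
M. Katchalski and A. Liu, \emph{A problem of geometry in $\rr^n$}, Proc. Amer. Math. Soc. \textbf{75} (1979), 284--288.

\bibitem[KS26]{KS}
C. Keller and S. Smorodinsky, \emph{A colorful extension of VC-dimension and geometric applications}, arXiv:2607.10496 (2026).

\bibitem[MY17]{MY}
S. Moran and A. Yehudayoff, \emph{On weak $\varepsilon$-nets and the Radon number}, arXiv:1707.05381 (2017).

\bibitem[RS15]{RS}
D. Rolnick and P. Sober\'on, \emph{Quantitative $(p,q)$ theorems in combinatorial geometry}, arXiv:1504.01642 (2015).

\bibitem[Wel88]{Welzl}
E. Welzl, \emph{Partition trees for triangle counting and other range searching problems}, Proc. 4th Annual Symposium on Computational Geometry, 1988, pp.~23--33.

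\end{thebibliography}

\end{document}
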